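\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcounter{defin} \newcounter{lemma} \newcounter{theorem}
\newcounter{property} \newcounter{corol} \newcounter{remark}

\newenvironment{lemma}{\par\medskip\refstepcounter{lemma}
     \textbf{Lemma \thelemma.}\ \itshape}{\par\medskip}
\newenvironment{theorem}{\par\medskip\refstepcounter{theorem}
     \textbf{Theorem \thetheorem.}\ \itshape}{\par\medskip}
\newenvironment{property}{\par\medskip\refstepcounter{property}
     \textbf{Proposition \theproperty.}\ \itshape}{\par\medskip}
\newenvironment{corollary}{\par\medskip\refstepcounter{corol}
     \textbf{Corollary \thecorol.}\ \itshape}{\par\medskip}
\newenvironment{definition}{\par\medskip\refstepcounter{defin}
     \textbf{Definition \thedefin.}\ \itshape}{\par\medskip}
\newenvironment{remark}{\par\medskip\refstepcounter{remark}
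     \textbf{Remark \theremark.}\ }{\par\medskip}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\St}{\mathfrak{S}}

\begin{document}
\title{Continuity of the von Neumann entropy:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The von Neumann entropy of an infinite dimensional quantum system is
only lower semicontinuous, and it is infinite at some point of every
neighbourhood of every state. One therefore looks for sets on which
its restriction is continuous. The classical sufficient conditions
are Simon's dominated convergence theorems \cite{Simon} and
boundedness of the mean energy for a Hamiltonian with rapidly growing
eigenvalues \cite{W}. Shirokov \cite{Sh} unified them by means of the
\textit{uniform approximation property}. A set has this property if
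its elements can be decomposed into operators of bounded rank with
uniformly small mean relative entropy. The main result of \cite{Sh}
(theorem 2 there) says that this property implies continuity of the
entropy, that the converse holds for compact sets, and that
continuity survives any finite composition of ten set-operations,
including mixing, majorization and quantum operations.

The proof in \cite{Sh} approximates the entropy by functions defined
as suprema over ensembles of states of rank $\leq k$. Their
continuity is derived from the $\mu$-compactness and the strong
stability of the set of states, and the proof of the latter uses
purification, the Choquet ordering and a measurable selection
theorem. The set-operations are then treated by using monotonicity
and joint convexity of the relative entropy. This scheme was extended
to concave functions on $\mu$-compact convex sets in \cite{Sh-mu}. A
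later method, the quantum Dini lemma \cite{Sh-QC,Sh-Dini}, gives
theorems on dominated convergence and on convex mixtures for many
functions besides the entropy. It works with spectral truncations of
converging sequences of states rather than with the uniform
approximation property of an arbitrary set.

In this paper we prove the whole of Shirokov's theorem without any of
these tools. We approximate $-\Tr A\log A$ by the evidently
continuous function $-\Tr A\log(A+tI)$, $t>0$. The basic observation
(proposition \ref{compare}) is that the error of this approximation
is comparable with the relative entropy quantity that defines the
uniform approximation property. The error is the sum of the values of
one concave function at the eigenvalues of $A$, so the set-operations
reduce to inequalities between numbers. Two hypotheses made in
\cite{Sh} turn out to be unnecessary (remark \ref{hyp}). The strong
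stability theorem is not used, but we give a short direct proof of it
in section \ref{sec-ss}.

The separate devices used below are known. Shifting the argument of
the logarithm is a standard step in proofs of semicontinuity (see,
for example, \cite{Luczak}). The first half of proposition
\ref{compare} follows the proof of Klein's inequality. Its second
half uses Madow's systematic sampling \cite{Madow} with the
Horvitz--Thompson weights \cite{HT}; this construction was applied in
\cite{EUS} to the closely related problem of sparsifying a finite
vector with minimal mean divergence. Lemma \ref{spectral} consists of
the classical arguments of Peierls and of Hardy, Littlewood and
P\'olya.

\section{Preliminaries}

Throughout, $\HH$ is a separable Hilbert space with the identity
operator $I$, and $\T_+(\HH)$ is the cone of positive trace-class
operators with the metric of the trace norm $\|\cdot\|_1$. Its
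subsets defined by $\Tr A\leq1$ and by $\Tr A=1$ are denoted
$\T_1(\HH)$ and $\St(\HH)$. Continuity of a function on a set means
that its restriction to this set is finite and continuous.

We write $\lambda_1(A)\geq\lambda_2(A)\geq\dots$ for the eigenvalues
of $A\in\T_+(\HH)$, completed by zeros if necessary. By the min-max
principle each $\lambda_i$ is continuous and monotone with respect to
the operator order. A spectral decomposition
$A=\sum_i a_i|e_i\rangle\langle e_i|$ always includes only the terms
with $a_i>0$.

Let $\eta(x)=-x\log x$, where the logarithm is natural and
$\eta(0)=0$. The \textit{classical entropy} of a nonnegative sequence
with finite sum $x=\sum_jx_j$ and the \textit{quantum entropy} of
$A\in\T_+(\HH)$ are
$$
H(\{x_j\})=\sum_j\eta(x_j)-\eta(x)=\sum_{j:\,x_j>0}x_j\log\frac{x}{x_j},
\qquad H(A)=H(\{\lambda_i(A)\}).
$$
On $\St(\HH)$ the quantum entropy is the von Neumann entropy.

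As in \cite{Sh}, we use the relative entropy in Lindblad's form
$H(B\|A)=\Tr(B\log B-B\log A+A-B)\geq0$. It is needed only when
$B=\sum_jb_j|u_j\rangle\langle u_j|$ has finite rank and its support
lies in the support of $A=\sum_ia_i|e_i\rangle\langle e_i|$. In this
case the definition reads
\begin{equation}\label{re}
H(B\|A)=\sum_{i,j}|\langle e_i|u_j\rangle|^2\,b_j\log\frac{b_j}{a_i}+\Tr A-\Tr B.
\end{equation}

An \textit{ensemble} $\{\pi_n,A_n\}$ is a finite or countable family
in $\T_+(\HH)$ with a probability distribution $\{\pi_n\}$, and its
average is $\sum_n\pi_nA_n$. A \textit{quantum operation} is a map
$\Phi(A)=\sum_jV_jAV_j^*$ with Kraus operators $V_j$ such that
$\sum_jV_j^*V_j\leq I$.

\section{The regularization of the entropy and the continuity conditions}

\subsection{The remainder}

For $t>0$, $x>0$ and $A\in\T_+(\HH)$ put
$$
f_t(x)=x\log\left(1+\frac tx\right),\quad f_t(0)=0,\qquad
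R_t(A)=\sum_if_t(\lambda_i(A))\in[0,+\infty].
$$
The function $f_t$ is continuous, $f_t''(x)=-t^2x^{-1}(x+t)^{-2}$ and
$f_t'(+\infty)=0$. So $f_t$ is concave and increasing, and
\begin{equation}\label{rep}
f_t(x)=\int_0^{+\infty}\min\{x,s\}\,|f_t''(s)|\,ds.
\end{equation}
Since $1+t/x\leq p^{-1}(1+pt/x)$ for $0<p\leq1$, we also have
\begin{equation}\label{scal}
f_t(x)\leq pf_t(x/p)+x\log(1/p),\qquad 0<p\leq1.
\end{equation}

The function $R_t$ contains all the discontinuity of the entropy.

\begin{lemma}\label{split}
For each $t>0$ we have $H=C_t+R_t$, where the function
$$
C_t(A)=-\Tr A\log(A+tI)-\eta(\Tr A)
$$
is continuous on $\T_+(\HH)$.
\end{lemma}

\textbf{Proof.} The equality follows from
$\eta(x)=-x\log(x+t)+f_t(x)$. If $A_n\to A$ in the trace norm, then
$\log(A_n+tI)\to\log(A+tI)$ in the operator norm, because
$\log(x+t)$ is a uniform limit of polynomials on any interval
$[0,c]$. Hence $C_t(A_n)\to C_t(A)$. $\square$

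\begin{lemma}\label{spectral}
Let $A,B\in\T_+(\HH)$.
\begin{enumerate}[A)]
\item If $B=\sum_n|v_n\rangle\langle v_n|$ for some vectors $v_n$,
then $R_t(B)\leq\sum_nf_t(\|v_n\|^2)$.
\item If $c>0$ and $\sum_{i>n}\lambda_i(B)\leq c\sum_{i>n}\lambda_i(A)$
for all $n\geq0$, then $R_t(B)\leq cR_{t/c}(A)$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} A) Let $X:\ell_2\to\HH$ be the Hilbert--Schmidt
operator taking the $n$-th basis vector $|n\rangle$ to $v_n$. The
operators $B=XX^*$ and $G=X^*X$ have the same nonzero eigenvalues, so
Jensen's inequality gives
$$
R_t(B)=\sum_n\langle n|f_t(G)|n\rangle\leq\sum_nf_t(\langle n|G|n\rangle)=\sum_nf_t(\|v_n\|^2).
$$

B) For $s>0$ we have
$\sum_i\min\{\lambda_i(B),s\}=\min_{n\geq0}\left[ns+\sum_{i>n}\lambda_i(B)\right]$.
By the hypothesis this does not exceed the same expression for $cA$.
Integrating as in (\ref{rep}) we obtain
$R_t(B)\leq R_t(cA)=cR_{t/c}(A)$. $\square$

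\subsection{The uniform approximation property}

For $k\in\mathbb{N}$ and $A\in\T_+(\HH)$ let
$$
\Delta_k(A)=\inf\sum_n\pi_nH(A_n\|A),
$$
where the infimum is taken over the ensembles $\{\pi_n,A_n\}$ with
the average $A$ such that $\operatorname{rank}A_n\leq k$ for all $n$.

\begin{definition}\label{UA}
\textup{\cite{Sh}} A set $\A\subset\T_+(\HH)$ has the uniform
approximation property (the UA-property) if
$\,\sup_{A\in\A}\Delta_k(A)\to0\,$ as $k\to+\infty$.
\end{definition}

The following comparison is the key step of the paper.

\begin{property}\label{compare}
Let $A\in\T_+(\HH)$, $t>0$ and $k\in\mathbb{N}$. Then
\begin{enumerate}[A)]
\item $R_t(A)\leq\Delta_k(A)+kt$;
\item $\Delta_k(A)\leq R_t(A)$ provided that $R_t(A)\leq kt$.
\end{enumerate}
\end{property}

\textbf{Proof.} Let $A=\sum_ia_i|e_i\rangle\langle e_i|$.

A) For $a,b>0$ the inequality $\log y\geq1-1/y$ gives
$$
b\log\frac ba=b\log\left(1+\frac ta\right)+b\log\frac b{a+t}
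\geq b\log\left(1+\frac ta\right)+b-a-t.
$$
Let $B$ be as in (\ref{re}), with rank $\leq k$. We insert this
inequality in (\ref{re}). Since $\sum_i|\langle e_i|u_j\rangle|^2=1$
and $\sum_j|\langle e_i|u_j\rangle|^2\leq1$, the terms $b_j-a_i-t$
contribute at least $\Tr B-\Tr A-kt$. Thus
$$
H(B\|A)\geq\sum_i\langle e_i|B|e_i\rangle\log\left(1+\frac t{a_i}\right)-kt.
$$
This applies to each member $B=A_n$ with $\pi_n>0$ of an ensemble in
the definition of $\Delta_k(A)$, because $\pi_nA_n\leq A$. The series
on the right has nonnegative terms and is linear in $B$, so averaging
gives $\sum_n\pi_nH(A_n\|A)\geq R_t(A)-kt$.

B) Put $q_i=a_i/(a_i+t)<1$. The same inequality for the logarithm
gives $tq_i\leq f_t(a_i)$, so $\sum_iq_i\leq k$. Place disjoint
half-open intervals of lengths $q_i$ in $[0,k)$. Choose $\xi$
uniformly in $[0,1)$, and let $J$ be the set of those $i$ for which
the $i$-th interval contains one of the points
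$\xi,\xi+1,\dots,\xi+k-1$. Then $|J|\leq k$, and $i\in J$ with
probability $q_i$. The random operator
$$
B=\sum_{i\in J}(a_i+t)|e_i\rangle\langle e_i|
$$
has rank $\leq k$ and mean $A$. It takes at most countably many
values, since $J$ is a finite subset of $\mathbb{N}$. So its
distribution is an admissible ensemble. The mean of $\Tr A-\Tr B$ is
zero, and (\ref{re}) gives
$$
\Delta_k(A)\leq\mathbb{E}\,H(B\|A)=\sum_iq_i(a_i+t)\log\frac{a_i+t}{a_i}=R_t(A).\quad\square
$$

\begin{corollary}\label{crit}
A set $\A\subset\T_+(\HH)$ has the UA-property if and only if
$$
r(t)=\sup_{A\in\A}R_t(A)\to0\quad\textit{as}\quad t\to0.
$$
\end{corollary}

\textbf{Proof.} By proposition \ref{compare}A,
$\limsup_{t\to0}r(t)\leq\sup_{\A}\Delta_k$ for every $k$. By
proposition \ref{compare}B, $\sup_{\A}\Delta_k\leq r(t)$ for all
$k\geq r(t)/t$. $\square$\medskip

We can now treat the set-operations introduced in \cite{Sh}.

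\begin{property}\label{ops}
If $\A\subset\T_+(\HH)$ has the UA-property, then so does each of the
following subsets of $\,\T_+(\HH)$.
\begin{enumerate}[A)]
\item The closure $\mathrm{cl}(\A)$.

\item The sets $M_\lambda(\A)=\{\lambda A\,|\,A\in\A\}$, where $\lambda>0$,
\begin{align*}
D(\A)&=\{B\,|\,\exists A\in\A:\ B\leq A\},\\
\widetilde D(\A)&=\{B\,|\,\exists A\in\A:\ \lambda_i(B)\leq\lambda_i(A)\ \ \forall i\}
\end{align*}
and, if $\,\inf_{A\in\A}\Tr A>0$, the sets
\begin{align*}
E(\A)&=\{\lambda A\,|\,A\in\A,\ \lambda\geq0\}\cap\T_1(\HH),\\
\widehat D(\A)&=\Bigl\{B\in\T_1(\HH)\,\Big|\,\exists A\in\A:\
\sum_{i\leq n}\lambda_i(B)\geq\frac{\Tr B}{\Tr A}\sum_{i\leq n}\lambda_i(A)\ \ \forall n\Bigr\}.
\end{align*}

\item The set $\mathrm{co}_m(\A)$ of convex combinations of $m$
elements of $\A$ and, if $\A$ is bounded, the set
$\mathrm{co}_{\mathfrak P}(\A)=\{\sum_j\pi_jA_j\,|\,\{\pi_j\}\in\mathfrak P,\ A_j\in\A\}$,
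where $\mathfrak P$ is a set of probability distributions such that
\begin{equation}\label{P-cond}
\lim_{m\to+\infty}\,\sup_{\{\pi_j\}\in\mathfrak P}H(\{\pi_j\}_{j>m})=0.
\end{equation}

\item The set $Q_n(\A)$ of images of elements of $\A$ under all
quantum operations with at most $n$ Kraus operators, and the set
$Q_{\mathfrak F}(\A)=\{\Phi(A)\,|\,\Phi\in\mathfrak F,\ A\in\A\}$,
where $\mathfrak F$ is a set of quantum operations with chosen Kraus
operators $\{V_j\}$ such that
\begin{equation}\label{F-cond}
\lim_{m\to+\infty}\,\sup_{\Phi\in\mathfrak F,\,A\in\A}H(\{\Tr V_jAV_j^*\}_{j>m})=0.
\end{equation}
\end{enumerate}
\end{property}

\textbf{Proof.} We have $r(t)=\sup_\A R_t\to0$. By corollary
\ref{crit} it suffices to show that $R_t(B)\to0$ as $t\to0$,
uniformly for $B$ in the set under consideration.

A) The function $R_t$ is a sum of nonnegative continuous functions,
so it is lower semicontinuous. Hence $R_t\leq r(t)$ on
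$\mathrm{cl}(\A)$.

B) In all five cases the hypothesis of lemma \ref{spectral}B holds
for some $A\in\A$. We take $c=\lambda$ for $M_\lambda$, $c=1$ for $D$
and $\widetilde D$, and $c=1/\inf_{A\in\A}\Tr A$ for $E$ and
$\widehat D$ (in the last case subtract both sides of the defining
inequality from $\Tr B$). Hence $R_t(B)\leq c\,r(t/c)$.

C) Let $B=\sum_j\pi_jA_j$, with the zero weights omitted. Lemma
\ref{spectral}A, applied to the spectral decompositions of the
summands, gives
$$
R_t(B)\leq\sum_j\sum_if_t(\pi_j\lambda_i(A_j)).
$$
Each $j$ contributes at most $r(t)$, which settles the case of
$\mathrm{co}_m$. In the general case fix $m$ and put
$c=\sup_{A\in\A}\Tr A$. For $j>m$ apply (\ref{scal}) with
$p=p_j=\pi_j/\sum_{l>m}\pi_l$. Since $\pi_j/p_j\leq1$, the
contribution of this $j$ is at most $p_jr(t)+c\,\pi_j\log(1/p_j)$.
Therefore
$$
R_t(B)\leq(m+1)r(t)+c\,H(\{\pi_j\}_{j>m}).
$$
Let $t\to0$ and then $m\to+\infty$, and use (\ref{P-cond}).

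D) Let $B=\sum_jV_jAV_j^*$, with the zero summands omitted, and let
$A=\sum_ia_i|e_i\rangle\langle e_i|$. Put $x_{ij}=a_i\|V_je_i\|^2$.
Then $\sum_jx_{ij}\leq a_i$ and $\sum_ix_{ij}=b_j$, where
$b_j=\Tr V_jAV_j^*$. Lemma \ref{spectral}A, applied to the vectors
$\sqrt{a_i}\,V_je_i$, gives
$$
R_t(B)\leq\sum_j\sum_if_t(x_{ij}).
$$
Each $j$ contributes at most $r(t)$, which settles the case of $Q_n$.
In the general case fix $m$ and put $p_j=b_j/\sum_{l>m}b_l$ for
$j>m$. Since $f_t$ is concave and increasing,
$\sum_{j>m}p_jf_t(x_{ij}/p_j)\leq f_t(a_i)$. So (\ref{scal}) gives
$$
\sum_{j>m}f_t(x_{ij})\leq f_t(a_i)+\sum_{j>m}x_{ij}\log(1/p_j).
$$
Summing over $i$ we obtain
$$
R_t(B)\leq(m+1)r(t)+H(\{b_j\}_{j>m}).
$$
Let $t\to0$ and then $m\to+\infty$, and use (\ref{F-cond}). $\square$

\begin{remark}\label{hyp}
Proposition \ref{ops} has weaker hypotheses than proposition 4 in
\cite{Sh} in two places. For $\widehat D$ it is assumed there that
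$\A$ is compact and $0\notin\A$, which implies
$\inf_{A\in\A}\Tr A>0$. For $Q_{\mathfrak F}$ it is assumed there, in
addition to (\ref{F-cond}), that either the ranges of the operators
$V_j^*$ are mutually orthogonal for large $j$ or
$\sum_{j\geq m}H(V_jAV_j^*)\to0$ uniformly. This additional condition
can be dropped.
\end{remark}

\subsection{The continuity conditions}

The following statement is theorem 2 of \cite{Sh}, with the
hypotheses of its last part relaxed as in remark \ref{hyp}.

\begin{theorem}\label{main}
Let $\A$ be a subset of $\,\T_+(\HH)$.
\begin{enumerate}[A)]
\item The UA-property of $\A$ implies continuity of the quantum
entropy on $\A$.
\item For compact $\A$, continuity of the quantum entropy on $\A$
implies the UA-property.
\item Let $\Lambda$ be a finite composition of the set-operations
$\mathrm{cl}$, $M_\lambda$, $E$, $\mathrm{co}_m$,
$\mathrm{co}_{\mathfrak P}$, $D$, $\widetilde D$, $\widehat D$,
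$Q_n$, $Q_{\mathfrak F}$, in which the parameters and the argument of
each operation satisfy the conditions of proposition \ref{ops}. The
UA-property of $\A$ implies continuity of the quantum entropy on
$\Lambda(\A)$.
\end{enumerate}
\end{theorem}

\textbf{Proof.} A) By lemma \ref{split} and corollary \ref{crit} the
continuous functions $C_t$ converge to $H$ uniformly on $\A$ as
$t\to0$.

B) By lemma \ref{split} the functions $R_t=H-C_t$ are finite and
continuous on $\A$. As $t\downarrow0$ each term of the series
$R_t(A)$ decreases to zero, and hence so does its finite sum. By
Dini's lemma the convergence is uniform on $\A$, and corollary
\ref{crit} gives the UA-property.

C) Repeated use of proposition \ref{ops} shows that $\Lambda(\A)$ has
the UA-property, so part A applies. $\square$

\section{The strong stability property of $\St(\HH)$}\label{sec-ss}

The auxiliary theorem 1 of \cite{Sh} was not needed above, but it is
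of independent interest, and the same shift by $tI$ proves it
directly. Let $\St_k(\HH)$ be the set of states of rank $\leq k$. Let
$\mathcal P_k$ be the set of Borel probability measures on
$\St_k(\HH)$ with the topology of weak convergence, and let
$\mathcal P_k^{\mathrm a}$ be its subset of atomic measures. The
barycenter of a measure $\mu$ is
$\mathbf b(\mu)=\int\sigma\,\mu(d\sigma)$.

\begin{theorem}\label{ss}
For every $k$ the maps $\,\mathbf b:\mathcal P_k\to\St(\HH)$ and
$\,\mathbf b:\mathcal P_k^{\mathrm a}\to\St(\HH)$ are surjective and
open.
\end{theorem}

\textbf{Proof.} Surjectivity follows from the spectral theorem. Let
$\mu\in\mathcal P_k$, and let states $\rho_n$ converge to
$\rho=\mathbf b(\mu)$. To prove openness it suffices to find measures
$\mu_n\to\mu$ in $\mathcal P_k$ with $\mathbf b(\mu_n)=\rho_n$, which
are atomic if $\mu$ is atomic.

Put $t_n=\|\rho_n-\rho\|_1+1/n$ and
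$K_n=\left[\rho_n(\rho_n+2t_nI)^{-1}\right]^{1/2}$. Then
$0\leq K_n\leq I$. The inequality $\rho+t_nI\leq\rho_n+2t_nI$ implies
both $K_n\rho K_n\leq\rho_n$ and
$$
\delta_n:=1-\Tr K_n\rho K_n=2t_n\Tr\rho(\rho_n+2t_nI)^{-1}
\leq\sum_i\frac{2t_n\lambda_i(\rho)}{\lambda_i(\rho)+t_n}.
$$
So $\delta_n\to0$ by dominated convergence.

Let $w_n(\sigma)=\Tr K_n\sigma K_n$, and let
$T_n\sigma=K_n\sigma K_n/w_n(\sigma)$ when $w_n(\sigma)>0$. The map
$T_n$ does not increase the rank. Define $\mu_n$ as the sum of two
measures. The first is the image of $w_n(\sigma)\mu(d\sigma)$ under
$T_n$. It has mass $1-\delta_n$ and first moment $K_n\rho K_n$. The
second is the atomic measure of mass $\delta_n$ on pure states given
by a spectral decomposition of $\rho_n-K_n\rho K_n$. Then
$\mu_n\in\mathcal P_k$, $\mathbf b(\mu_n)=\rho_n$, and $\mu_n$ is
atomic if $\mu$ is.

Since $(I-K_n)^2\leq I-K_n^2$, the Cauchy--Schwarz inequality gives
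the familiar gentle measurement estimate (cf.\ \cite{Winter})
$$
\|\sigma-K_n\sigma K_n\|_1\leq2\|(I-K_n)\sigma\|_1\leq2\sqrt{1-w_n(\sigma)}.
$$
Let $h$ be a $1$-Lipschitz function on $\St_k(\HH)$ with $|h|\leq1$.
Write $w=w_n(\sigma)$, and take $wh(T_n\sigma)$ to be zero if $w=0$.
Then
$$
|h(\sigma)-wh(T_n\sigma)|\leq(1-w)+\|w\sigma-K_n\sigma K_n\|_1\leq4\sqrt{1-w}.
$$
As $\int(1-w_n)\,d\mu=\delta_n$, we obtain
$\left|\int h\,d\mu-\int h\,d\mu_n\right|\leq4\sqrt{\delta_n}+\delta_n\to0$.
Bounded Lipschitz functions determine weak convergence, so
$\mu_n\to\mu$. $\square$

\section{Conclusion}

The UA-property is defined through all decompositions of an operator,
but by corollary \ref{crit} it is the explicit spectral condition
$$
\lim_{t\to0}\,\sup_{A\in\A}\,\sum_i\lambda_i(A)\log\left(1+\frac t{\lambda_i(A)}\right)=0.
$$
In this form its relation to continuity of the entropy follows from
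Dini's lemma, and its preservation under the set-operations follows
from concavity of one function of a real variable. Our proof of
theorem \ref{main} uses the explicit form of the entropy. It does not
replace the methods of \cite{Sh-mu,Sh-QC,Sh-Dini} in their
applications to other functions on the set of states.

\end{document}
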